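\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem*{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\lbd{\lambda}
\def\Ga{\Gamma}
\def\B{\mathbf{B}}
\def\G{\mathbf{\Gamma}}
\def\Z{\mathbf{Z}}
\def\CC{\mathcal{C}}
\def\esp{\mathbb{E}}
\def\elaw{\stackrel{d}{=}}

\begin{document}
\baselineskip=18pt

\title[An elementary proof of Bondesson's conjecture]{An elementary proof of Bondesson's conjecture on stable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosch and Simon proved that the positive $\a$-stable density is hyperbolically completely monotone exactly when $\a\le 1/2$, as Bondesson had conjectured. We give a short self-contained proof, which does not use the theory of generalized Gamma convolutions. It consists in iterating one fractional integral and then inverting a Laplace transform.
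\end{abstract}

\maketitle

\section{Introduction and statement of the result}

For $\a\in(0,1)$, let $\Z_\a$ be the standard positive $\a$-stable random variable. Its characteristic function is integrable, so that it has a bounded continuous density $f_\a$, determined by
\begin{equation}
\label{Lap}
\int_0^\infty e^{-\lbd t} f_\a(t)\,dt\;=\;e^{-\lbd^\a},\qquad \lbd\ge 0.
\end{equation}
Nothing else about $f_\a$ will be needed for the proof given in this note.

A function $f:(0,\infty)\to[0,\infty)$ is hyperbolically completely monotone (HCM) if, for each $u>0$, the product $f(uv)f(u/v)$ is a completely monotone function of $w=v+1/v\in(2,\infty)$. The interest of this condition, which goes back to Thorin and Bondesson, is that it forces a probability density to be a generalized Gamma convolution (GGC), and therefore infinitely divisible. The standard reference is \cite{B}, where equivalent definitions can be found in Chapter 5. Our purpose is to give a simple proof of the following result.

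\begin{Theo}[Bosch and Simon \cite{BS}]
Let $\a\in(0,1)$. Then $f_\a$ is {\em HCM} if and only if $\a\le 1/2$.
\end{Theo}

Bondesson raised the question in 1977 and settled the cases $\a=1/2,1/3,\ldots$ - see Example 5.6.2 in \cite{B}. Partial results were then obtained in \cite{F1, JS, S}. The proof in \cite{BS} expands $\Z_\a^{-1}$ and a Gamma variable into infinite products of Beta variables, and treats the truncated products by means of two substantial results: the stability of the GGC class under independent multiplication \cite{BJTP}, and the link between GGC laws and HCM Laplace transforms \cite{B}. The same argument was extended to generalized stable laws in \cite{JSW}. A short derivation of the Theorem was also proposed by Fourati \cite{F2}, from a closure property which again rests on these two results.

The proof below uses neither of them, and involves no infinite product and no Mellin transform. We consider the Laplace transforms of the functions $t^{n\a}f_\a(t)$, $n\ge0$. Up to a power of the variable, each is obtained from the previous one by multiplying by $x^{2\a-1}$ and taking a fractional integral. A change of variable shows that fractional integration preserves a certain strong form of the HCM property, and so does multiplication by $x^{2\a-1}$ when $2\a-1\le0$. All these Laplace transforms are hence HCM, and $f_\a$ is recovered from them by the law of large numbers, as in the Post-Widder inversion formula.

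\section{Proof of the Theorem}

Let $\CC$ be the class of functions $h:(0,\infty)\to(0,\infty)$ such that
\begin{equation}
\label{Def}
h(x)h(y)\;=\;\int e^{-a(x+y)-bxy}\,\mu(da,db),\qquad x,y>0,
\end{equation}
for some positive measure $\mu$ on $[0,\infty)^2$. Such a measure is $\sigma$-finite, and all exchanges of integrals below are justified by Tonelli's theorem. The main point is that $\CC$ is preserved by fractional integration.

\begin{Lemm}
Let $h\in\CC$ and $\b>0$. If
$$H(x)\;=\;\int_0^\infty s^{\b-1}h(x+s)\,ds$$
is finite for every $x>0$, then $H\in\CC$.
\end{Lemm}

\begin{proof}
Fix $x,y>0$. By (\ref{Def}) we have $H(x)H(y)=\int I(a,b)\,\mu(da,db)$, where
$$I(a,b)\;=\;e^{-Q}\int_0^\infty\!\!\int_0^\infty (st)^{\b-1}\,e^{-s(a+by)-t(a+bx+bs)}\,dt\,ds
\qquad\mbox{and}\qquad Q=a(x+y)+bxy.$$
Since $I(0,0)=\infty$, the measure $\mu$ has no atom at the origin, and we may assume $a+bx>0$. Integrate in $t$, substitute $s=(a+bx)r$, and use $(a+bx)(a+by)=a^2+bQ$. This gives
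$$I(a,b)\;=\;\Ga(\b)\,e^{-Q}\int_0^\infty\frac{s^{\b-1}\,e^{-s(a+by)}}{(a+bx+bs)^\b}\,ds
\;=\;\Ga(\b)\int_0^\infty e^{-(1+br)Q}\;\frac{r^{\b-1}e^{-a^2r}}{(1+br)^\b}\,dr.$$
Hence $H$ satisfies (\ref{Def}), its measure being the image of
$$\Ga(\b)\,r^{\b-1}(1+br)^{-\b}\,e^{-a^2r}\,dr\,\mu(da,db)$$
under the map $(r,a,b)\mapsto\big((1+br)a,(1+br)b\big)$.
\end{proof}

\begin{Rem}
Representations of the type (\ref{Def}) appear in the work of Kloster \cite{K}, who characterizes Thorin's class by their Fourier analogue and observes in his Section 3 that the Laplace transform of a GGC satisfies (\ref{Def}). For such transforms, Lemma 1 expresses that the GGC property survives multiplication of the law by a negative power. This fact is due to Bondesson - see Chapter 6 in \cite{B} - and the above substitution is in the spirit of his hyperbolic changes of variable.
\end{Rem}

The next lemma supplies the elements of $\CC$ that we need. Its last part is based on the classical Thorin representation of stable laws - see Example 3.2.1 in \cite{B}.

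\begin{Lemm}
The class $\CC$ is closed under products. It contains the functions $Cx^{-\gamma}$ for $C>0$ and $\gamma\ge0$, and the function $e^{-x^\a}$ for $\a\in(0,1)$.
\end{Lemm}

\begin{proof}
Multiplying functions amounts to convolving their measures. Constants correspond to point masses at the origin, and for $\gamma>0$ one has $\Ga(\gamma)(xy)^{-\gamma}=\int_0^\infty e^{-bxy}\,b^{\gamma-1}\,db$.

By scaling, $x^\a=\kappa\int_0^\infty\log(1+xt)\,t^{-\a-1}dt$ for some constant $\kappa\in(0,\infty)$. Frullani's integral $\log(1+z)=\int_0^\infty(1-e^{-rz})\,e^{-r}r^{-1}dr$, applied with $1+z=(1+xt)(1+yt)$, then yields
$$x^\a+y^\a\;=\;\int\big(1-e^{-rt(x+y)-rt^2xy}\big)\,\Lambda(dr,dt),
\qquad\Lambda(dr,dt)=\kappa\,e^{-r}r^{-1}t^{-\a-1}\,dr\,dt.$$
Let $(r_i,t_i)$ be the points of a Poisson process on $(0,\infty)^2$ with intensity $\Lambda$, and set $U=\sum r_it_i$ and $V=\sum r_it_i^2$. The exponential formula for Poisson processes gives
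$$e^{-x^\a}e^{-y^\a}\;=\;\esp\big[e^{-U(x+y)-Vxy}\big].$$
Letting $x,y\to0$ shows that $U$ and $V$ are a.s.\ finite, so that (\ref{Def}) holds with $\mu$ the law of $(U,V)$.
\end{proof}

We now turn to the stable density. For real $m\ge0$, integer $n\ge0$ and $x>0$, set
$$L_m(x)\;=\;\int_0^\infty t^m e^{-xt}f_\a(t)\,dt\qquad\mbox{and}\qquad h_n(x)\;=\;x^{(n-1)\a}L_{n\a}(x).$$
These functions are positive and finite, and $h_0(x)=x^{-\a}e^{-x^\a}$ by (\ref{Lap}).

\begin{Lemm}
For all $\a\in(0,1)$ and $n\ge0$, with $c_\a=\a/\Ga(1-\a)$, one has
$$h_{n+1}(x)\;=\;c_\a\int_x^\infty(y-x)^{-\a}\,y^{2\a-1}\,h_n(y)\,dy,\qquad x>0.$$
\end{Lemm}

\begin{proof}
The Laplace transform of $tf_\a(t)$ is $\a\lbd^{\a-1}e^{-\lbd^\a}$, which is also that of the convolution of $f_\a$ with $c_\a t^{-\a}$. These two functions therefore agree a.e. After division by $t^{1-\a}$, this well-known identity reads
\begin{equation}
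\label{Int}
t^\a f_\a(t)\;=\;c_\a\int_0^1(1-s)^{-\a}f_\a(st)\,ds.
\end{equation}
Multiplying by $t^me^{-xt}$, integrating in $t$, and then setting $y=x/s$, we obtain
$$L_{m+\a}(x)\;=\;c_\a\int_0^1(1-s)^{-\a}s^{-m-1}L_m(x/s)\,ds\;=\;c_\a\,x^{-m}\int_x^\infty(y-x)^{-\a}\,y^{m+\a-1}L_m(y)\,dy.$$
For $m=n\a$, this is the claim.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose first that $\a\le1/2$. By Lemma 2, the class $\CC$ contains $h_0$ and is preserved under multiplication by $c_\a x^{2\a-1}$. This is the only place where the assumption on $\a$ is used. By Lemma 3 and Lemma 1 with $\b=1-\a$, it follows by induction that $h_n\in\CC$ for all $n$. Let $\mu_n$ be a measure representing $h_n$.

Write $\G_c$ for a random variable with density $t^{c-1}e^{-t}/\Ga(c)$ on $(0,\infty)$. For $n\ge1$ and $m=n\a$, put
$$g_n(x)\;=\;\esp\big[f_\a(x\,\G_{m+1}/m)\big]\;=\;\frac{(m/x)^{m+1}}{\Ga(m+1)}\,L_m(m/x)\;=\;\frac{(m/x)^{1+\a}}{\Ga(m+1)}\,h_n(m/x).$$
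For $u,v>0$ and $w=v+1/v$, formula (\ref{Def}) gives
$$g_n(uv)\,g_n(u/v)\;=\;\frac{(m/u)^{2+2\a}}{\Ga(m+1)^2}\int e^{-a(m/u)w\,-\,b(m/u)^2}\,\mu_n(da,db),$$
which is completely monotone in $w$. As $n\to\infty$ we have $\G_{m+1}/m\to1$ in probability, and hence $g_n\to f_\a$ pointwise, because $f_\a$ is bounded and continuous. Finite pointwise limits of completely monotone functions are completely monotone - see Corollary 1.6 in \cite{SSV}. Therefore $f_\a$ is HCM.

Conversely, suppose that $f_\a$ is HCM, and choose $u>0$ with $f_\a(u)>0$. By Bernstein's theorem - see Theorem 1.4 in \cite{SSV} - there is a positive measure $\nu$ on $[0,\infty)$ such that
$$f_\a(uv)\,f_\a(u/v)\;=\;\int e^{-(v+1/v)r}\,\nu(dr)\;\ge\;\nu([0,R])\,e^{-2Rv}$$
for all $v>1$ and $R>0$. Letting $v\to1$ shows that $\nu\neq0$. Since $f_\a$ is bounded, we deduce that there exist $\delta,K>0$ with $f_\a(t)\ge\delta e^{-K/t}$ for all $t\in(0,u)$. For $\lbd>4/u^2$, it then follows from (\ref{Lap}) that
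$$e^{-\lbd^\a}\;\ge\;\delta\int_{1/\sqrt\lbd}^{2/\sqrt\lbd}e^{-\lbd t-K/t}\,dt\;\ge\;\frac{\delta}{\sqrt\lbd}\,e^{-(K+2)\sqrt\lbd}.$$
Letting $\lbd\to\infty$ forces $\a\le1/2$.
\end{proof}

\section{Further remarks}

\subsection{Connection with Beta products}
Let $\B_{a,b}$ denote a Beta random variable, all factors in a product being independent. For $n\ge1$, the function $x^{\a-1}h_n(x)/\Ga(n\a)$ is the density of $\G_{n\a}\times\Z_\a^{-1}$, and a comparison of moments shows that
$$\G_{n\a}\times\Z_\a^{-1}\;\elaw\;\G_n^{1/\a}\times\B_{\a,1-\a}\times\B_{2\a,1-\a}\times\cdots\times\B_{n\a,1-\a}.$$
Our approximation is thus a finite counterpart of the infinite product in \cite{BS}. Equation (\ref{Int}) and its interpretation through Beta variables are studied in greater generality in \cite{JSW, P}.

Lemma 1 also gives a direct proof of the key lemma of \cite{BS}. Suppose that $X$ has density $x^{c-1}h(x)$ with $h\in\CC$. Then the density of $X\times\B_{a,b}$ is a constant multiple of $x^{a-1}H(x)$, where
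$$H(x)\;=\;\int_x^\infty(y-x)^{b-1}\,y^{c-a-b}\,h(y)\,dy.$$
If $c\le a+b$, then $H$ is non-increasing and a.e.\ finite. It is hence finite everywhere, and belongs to $\CC$ by Lemmas 1 and 2. Starting from $e^{-x}\in\CC$ and taking the factors in increasing order of $a_i+b_i$, we see that $\G_c\times\B_{a_1,b_1}\times\cdots\times\B_{a_n,b_n}$ has an HCM density whenever $c\le\min\{a_i+b_i\}$. Lemma 1 in \cite{BS} is the case $c<\min\{a_i\}$.

\subsection{Mixtures of HCM functions}
The closure property mentioned in the introduction, Theorem 6.1 in the preprint \cite{F2}, asserts that $\int_0^\infty F(xy)g(y)\,dy$ is HCM as soon as it is finite, $F$ is HCM and $g$ is a GGC density. Some restriction is needed in this statement. Indeed, $g=f_\a$ is a GGC density for every $\a\in(0,1)$, and if $F$ is the density of $\G_{m+1}/m$ with $m=n\a$, then the integral equals $x^{-1}g_n(1/x)$. Letting $n\to\infty$ would make $f_\a$ HCM for $\a>1/2$ as well.

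\end{document}
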